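\documentclass[journal,twocolumn,a4paper]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\Umin{\text{U-min}}
\def\vW{\vec{W}}
\def\bF{\bar{F}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cI{\mathcal{I}}

\begin{document}
\sloppy

\title{Multi-server delay and heavy tails at integer load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of finite moments of the delay in a first-come first-served
queue with $V$ servers is known whenever the offered load is not an
integer. At integer load the question has remained open, with matching
tail bounds available only for two servers and regularly varying service
times. Using an order statistic method like that of multi-user guesswork, we
settle it for any number of servers and arbitrary service and
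inter-arrival distributions.

Let the load be $U<V$. Let $\tau$ be the least of $V-U$ independent
residual service times, and let $M(\tau)$ be the maximum up to time
$\tau$ of the driftless random walk formed from service and inter-arrival
times. We prove the following: the stationary delay has exactly the same
finite moments as $\min(\tau,M(\tau))$; the mean delay is finite if and
only if an explicit series converges; for regularly varying service
times, under a stable limit assumption on the walk, the tail of the delay
is determined up to a constant factor; and, unlike at any other load, the
inter-arrival distribution can change which moments are finite. The
underlying tail bounds hold uniformly for all loads within $1/2$ of $U$.
\end{abstract}

\section{Introduction}

Sharing work among several servers is the usual defense against jobs of
highly variable size. With one server, a very long job holds up
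everything behind it. With several, it ties up one of them while the rest
carry on. A basic measure of the protection gained is the number of
finite moments of the time that a job must wait.

Assume that $V\ge2$ identical servers take jobs in order of arrival. The
service times $B_j>0$ are i.i.d. The inter-arrival times are $T_j/\rho$,
where the $T_j\ge0$ are i.i.d. and independent of the $B_j$. We normalize
$E(B)=E(T)=1$, so that $\rho$ is the offered load. If $\rho<V$, the time a
job waits before entering service converges in distribution to a limit
$D$, the delay \cite{KW55}.

In 1956, Kiefer and Wolfowitz \cite{KW56} proved that
$E(B^{\gamma+1})<\infty$ implies $E(D^\gamma)<\infty$, and that for a
single server the converse holds. Four decades later it was found that
less can suffice when there are more servers \cite{SS97}. Define
\begin{align*}
\bF(x)=P(B>x),\qquad r(x)=\int_x^\infty\bF(y)\,dy,
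\end{align*}
and let $R,R_1,R_2,\ldots$ be independent residual service times, so that
$P(R>x)=r(x)$. Following \cite{Whitt00,SW03,SV06}, Foss and Korshunov
\cite{FK12} proved that if $U-1<\rho<U$ for an integer $U\le V$, then
$E(D^\gamma)$ is finite if and only if
\begin{align}
E\left(\min(R_1,\ldots,R_{V-U+1})^\gamma\right)<\infty.
\label{eq:FK}
\end{align}
The reason is that any $U$ servers can carry the load and no $U-1$ can.
A large backlog therefore forms when $V-U+1$ servers are held by long
jobs at the same time.

This reasoning fails at $\rho=U$. With $V-U$ servers held, the remaining
ones are critically loaded, and the backlog grows through fluctuations
alone. Blanchet and Murthy \cite{BM15} determined the resulting order of
the tail for $V=2$ and regularly varying service times. To our knowledge,
no necessary and sufficient moment condition has been available at
integer load for $V\ge3$, nor for general distributions at any $V$.

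In this paper we supply one. The method has a parallel in the study of
multi-user guesswork by Christiansen, Duffy, du Pin Calmon and M\'edard
\cite{CDCM15}, where an attacker must find $U$ out of $V$ secret strings.
They bracket the cost of that coupled search between constant multiples
of an order statistic of $V$ independent single-user costs. Its tail is
then found by splitting the users into groups that contribute independent
factors, and $V-U+1$ users must be slow together for the search to be
slow. Here the servers take the place of the users.

\section{Summary of contribution}

Let $U\in\{1,\ldots,V-1\}$ and let $m=V-U$ be the number of spare
servers. Let $\tau=\min(R_1,\ldots,R_m)$. Independently, let $M(t)$ be the
maximum up to time $t$ of the random walk $S_n$ with steps
$B_j-UT_j/\rho$. Set $\Delta=\min(\tau,M(\tau))$. We establish the
following:

\begin{itemize}
\item For every $\gamma>0$, $E(D^\gamma)<\infty$ if and only if
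$E(\Delta^\gamma)<\infty$. Nothing is assumed about $B$ and $T$ beyond
finite means.
\item That equivalence follows from two-sided tail bounds whose constants
are uniform over $|\rho-U|\le1/2$.
\item At $\rho=U$, the mean delay is finite if and only if
$\sum_n r(n)^mE|S_n|/n<\infty$.
\item At $\rho=U$ with finite variances, not both zero, the condition for
$E(D^\gamma)<\infty$ is \eqref{eq:FK} if $m\ge2$, and is
$E(B^{1+\gamma/2})<\infty$ if $m=1$.
\item At $\rho=U$, if $\bF$ is regularly varying with index $-\alpha$ and
the walk is attracted to a stable law of index $\kappa$, then $P(D>x)$ is
determined up to a constant factor. Its exponent is
\begin{align}
(\alpha-1)\min(m+1,\kappa m).
\label{eq:index}
\end{align}
\end{itemize}

The last of these gives the tail orders of \cite{BM15} when $V=2$ and
$U=1$. The large deviation theorem of \cite{CDCM15} concerns a different
scale and is not invoked. What we share with that work is the reduction to
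an order statistic and the splitting into groups.

\section{The impact of spare servers on the delay tail, an example}
\label{sec:example}

Consider Poisson arrivals and Pareto service times,
$\bF(x)\sim cx^{-\alpha}$ with $\alpha>1$. Write $f\asymp g$ if $f/g$ is
bounded above and away from zero for large $x$. At $\rho=U$, Corollary
\ref{cor:rv} gives
\begin{align*}
P(D>x)\asymp
\begin{cases}
x^{-\alpha m(\alpha-1)} & \text{if } \alpha<1+1/m\\
x^{-\alpha}\log x & \text{if } \alpha=1+1/m\\
x^{-(m+1)(\alpha-1)} & \text{if } \alpha>1+1/m.
\end{cases}
\end{align*}
With one spare server the transition is at $\alpha=2$, the boundary of
finite variance. With more, it occurs strictly inside the infinite
variance range. The mean delay is finite exactly when
$\alpha>(1+\sqrt{1+4/m})/2$. Table \ref{tab:mean} compares this threshold
with those that \eqref{eq:FK} gives on either side of the integer.

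\begin{table}[h]
\caption{The value that $\alpha$ must exceed for finite mean delay}
\label{tab:mean}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$m$ & $U-1<\rho<U$ & $\rho=U$ & $U<\rho<U+1$\\
\hline
1 & 1.500 & 1.618 & 2.000\\
2 & 1.333 & 1.366 & 1.500\\
3 & 1.250 & 1.264 & 1.333\\
4 & 1.200 & 1.207 & 1.250\\
\hline
\end{tabular}
\end{table}

The remaining sections proceed as follows. Section \ref{sec:brief}
reviews related work. Section \ref{sec:order} relates the delay to an
order statistic of the workloads and derives lower bounds. Section
\ref{sec:indep} introduces a dominating system with independent servers.
The main theorem is proved in Section \ref{sec:main}. Sections
\ref{sec:var} and \ref{sec:rv} evaluate it for finite variances and for
regularly varying tails, and Section \ref{sec:disc} concludes.

\section{A brief overview of multi-server delay}
\label{sec:brief}

Scheller-Wolf and Sigman \cite{SS97} showed that spare servers weaken the
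moment condition. Whitt \cite{Whitt00} gave lower bounds on the tail and
conjectured its dependence on the load. Scheller-Wolf \cite{SW03} and
Scheller-Wolf and Vesilo \cite{SV06} obtained moment conditions that are
sharp within a class of service distributions at non-integer load. They
also showed that the smaller components of the workload vector have
finite or infinite moments together \cite{SV11}, and Lemma \ref{lem:umin}
below is a tail inequality in that spirit. Further moment bounds for
service times of infinite variance appear in \cite{VS13}.

Foss and Korshunov found tail asymptotics for two servers in \cite{FK06}.
In \cite{FK12} they bounded the delay by an order statistic of
single-server queues, an argument that relies on the gap between $\rho$
and an integer. Blanchet and Murthy \cite{BM15} identified the two
mechanisms that compete at $V=2$, $\rho=1$: two long jobs, or one much
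longer job followed by critical fluctuations. They obtained the order
$x^2\bF(x^2)+x^2\bF(x)^2$ for $\alpha>2$. For Pareto-like tails with
$\alpha<2$ and lighter inter-arrival times, they obtained
$x^\alpha\bF(x^\alpha)$.

Gamarnik and Goldberg \cite{GG13} bounded the queue length by keeping
every server permanently busy, which makes the servers independent. That
bound was applied to Weibull service times in \cite{BBRZ19}. Lemma
\ref{lem:busy} is a version of it for the delay.

\section{The delay as an order statistic}
\label{sec:order}

From here on $U\in\{1,\ldots,V-1\}$, $m=V-U$ and $|\rho-U|\le1/2$. The
letters $c$ and $C$ denote positive finite constants that may change from
line to line. They may depend on $V$, on the laws of $B$ and $T$, and on
any exponent that has been fixed, but not on $x$ or $\rho$.

Serving in order of arrival is equivalent to sending each job, when it
arrives, to a server with least outstanding work.

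\begin{definition}
The workload vector $\vW_n$ lists the outstanding work at the $V$ servers
just before job $n$ arrives, when job $0$ finds the system empty. Its
least component is the delay $D_n$. Its $U^{\rm th}$ smallest component
is denoted $\Umin(\vW_n)$.
\end{definition}

The sorted vector increases stochastically in $n$ to a finite limit $\vW$
\cite{KW55,Loynes62}. In particular, $P(D_n>x)\uparrow P(D>x)$ and
$P(\Umin(\vW_n)>x)\uparrow P(\Umin(\vW)>x)$.

\begin{definition}
Let $A_j=(T_1+\cdots+T_j)/\rho$ and $S_j=B_1+\cdots+B_j-UA_j$, with
$A_0=S_0=0$. Let $M(t)=\max_{0\le j\le t}S_j$. With
$\tau=\min(R_1,\ldots,R_m)$ independent of this walk, define
\begin{align*}
\Delta=\min(\tau,M(\tau)).
\end{align*}
\end{definition}

Note that $P(\tau>t)=r(t)^m$. We shall use two standard facts about
running maxima, the second of which is an argument of
Hoffmann-J{\o}rgensen \cite{HJ74}.

\begin{lemma}
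\label{lem:walk}
Let $M$ be the running maximum of any random walk that starts at zero and
has i.i.d. steps distributed as $X$. Let $t\ge1$ and $y>0$. For $b\ge1$
and $q=\lceil2b\rceil$,
\begin{align}
P(M(bt)>qy)\le qP(M(t)>y).
\label{eq:blocks}
\end{align}
For any positive integer $q$,
\begin{align}
P(M(t)>2qy)\le tP(X>y)+P(M(t)>y)^q.
\label{eq:climbs}
\end{align}
\end{lemma}
\begin{IEEEproof}
The first $\lfloor bt\rfloor$ steps are covered by $q$ blocks of
$\lfloor t\rfloor$ steps. The overall maximum is at most the sum of the
maxima of the walks within the blocks, giving \eqref{eq:blocks}.

For \eqref{eq:climbs}, mark the successive times at which the walk first
rises more than $y$ above its value at the previous mark. If no step
exceeds $y$, each rise is at most $2y$, so $M(t)>2qy$ requires $q$ marks
by time $t$. By the strong Markov property, that has probability at most
$P(M(t)>y)^q$.
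\end{IEEEproof}

The delay is the smallest workload, but up to constants it behaves as the
$U^{\rm th}$ smallest. Clearly $D\le\Umin(\vW)$, and the next lemma
provides a converse.

\begin{lemma}
\label{lem:umin}
There is an $n_0$, independent of $\rho$, such that for all integers
$n\ge n_0$
\begin{align*}
P\left(D>\frac{n}{4U^2}\right)\ge\frac12P\left(\Umin(\vW)>4n\right).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Fix a job $N$, measure time from its arrival and let $\epsilon=1/(8U^2)$.
Consider the event that jobs $N,\ldots,N+n-1$ have total size at least
$(1-\epsilon)n$, that none has size above $\epsilon n$, and that job $N+n$
arrives by time $(1+\epsilon)n/\rho\le3n$. This event is independent of
$\vW_N$. As $B$ and $T$ have unit mean, its probability is at least $1/2$
for $n\ge n_0$.

Suppose that it occurs and that $\Umin(\vW_N)>4n$. Let $s$ be the time at
which job $N+n$ enters service. If $s>4n$, then $D_{N+n}>n$.

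Otherwise, jobs $N,\ldots,N+n-1$ all start by time $s\le4n$, so they use
at most $U-1$ servers. On each of those, all but at most one of them have
finished by time $s$. Hence
\begin{align*}
(1-\epsilon)n\le(U-1)
\left(D_{N+n}+\frac{(1+\epsilon)n}{\rho}+\epsilon n\right).
\end{align*}
Since $(U-1)/\rho\le1-1/(2U)$, this gives
\begin{align*}
(U-1)D_{N+n}\ge\left(\frac1{2U}-2U\epsilon\right)n=\frac n{4U},
\end{align*}
which is impossible if $U=1$. Thus $D_{N+n}>n/(4U^2)$ in every case.
Letting $N\to\infty$ completes the proof.
\end{IEEEproof}

For the next two lemmas, define
\begin{align*}
\cA=\{T_1+\cdots+T_j\le2j\text{ for all }j\}.
\end{align*}
The sample means of the $T_j$ form a non-negative reversed martingale
with mean one, so $P(\cA)\ge1/2$. As $U/\rho\le2$, on $\cA$ we have
$A_j\le UA_j\le4j$ for all $j$. We also use the fact that if independent
events have probabilities that sum to at least $y\in[0,1]$, then at least
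one of them occurs with probability at least $1-e^{-y}\ge y/2$.

\begin{lemma}
\label{lem:lower}
For $x\ge m$,
\begin{align*}
P(\Umin(\vW)>x)\ge cP(\Delta>16Ux).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Number the jobs backwards from an observed job that arrives at time $0$.
The $l^{\rm th}$ previous job has size $B_l$ and arrives at time $-A_l$,
and the $N^{\rm th}$ finds the system empty. Call $l$ long if
$B_l>A_l+x$.

We claim that if $S_j>Ux$ and there are $m$ long indices in $(j,N]$, then
the $U^{\rm th}$ smallest workload at time $0$ exceeds $x$. Suppose not,
so that at least $U$ servers clear their work by time $x$. Then all
previous jobs start by time $x$. The $m$ long jobs are unfinished at time
$x$, so they occupy $m$ distinct servers, and the other $U$ servers are
the ones that clear. The $j$ most recent jobs come after the long ones
and start by time $x$, so they use those $U$ servers and are served
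within $[-A_j,x]$. This gives $B_1+\cdots+B_j\le U(A_j+x)$, contradicting
$S_j>Ux$.

Let $J$ be the first $j$ with $S_j>Ux$. Let $\cB$ be the event that
$J<\infty$ and $B_l>4l+x$ for at least $m$ indices $l>J$. On
$\cA\cap\cB$, the claim applies for all large $N$. Given the service
times, both events are decreasing in the $T_l$. Harris's inequality
\cite{Harris60}, which states that decreasing events in independent
variables are positively correlated, gives
\begin{align*}
P(\Umin(\vW)>x)\ge P(\cA\cap\cB)\ge\tfrac12P(\cB).
\end{align*}

Given $J=j$, deal the indices $l>j$ in round-robin fashion into $m$
classes. As $\bF$ is non-increasing, the probabilities $\bF(4l+x)$ within
each class sum to at least $r(4j+4m+x)/(4m)$. Requiring one success in
each class,
\begin{align*}
P(\cB)&\ge(8m)^{-m}P(\tau>4J+4m+x)\\
&\ge(8m)^{-m}P\left(\tau>8m+2x,\ M(\tau/8)>Ux\right).
\end{align*}
Now $16Ux\ge8m+2x$. Applying \eqref{eq:blocks} with $b=8$, conditionally
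on $\tau$, shows that the last probability is at least
$P(\Delta>16Ux)/16$.
\end{IEEEproof}

The variable $\Delta$ also accounts for the scenario behind
\eqref{eq:FK}, in which $m+1$ servers are held.

\begin{lemma}
\label{lem:extra}
For $x\ge0$,
\begin{align*}
P(\Delta>x)\ge\frac{r(x+4)^{m+1}}{16(m+1)}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
On $\cA$, which is independent of the service times, $B_j>x+4j$ implies
$S_j>x$. As
\begin{align*}
\sum_{1\le j\le t}\bF(x+4j)\ge\tfrac14P(x+4<R\le t),
\end{align*}
it follows that $P(M(t)>x)\ge P(x+4<R\le t)/16$. Taking $t=\tau$ gives
$P(\Delta>x)\ge P(x+4<R\le\tau)/16$. Given that $R,R_1,\ldots,R_m$ all
exceed $x+4$, each is equally likely to be the least.
\end{IEEEproof}

\section{A system of independent servers}
\label{sec:indep}

The workloads are dependent, so the tail of their order statistic cannot
be factorized. To restore independence, give each server its own
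stationary renewal process on the real line, with gaps distributed as
$B$. These processes are independent of each other and of the arrivals.
Let $N_i(t)$ be the number of points of server $i$ in $[0,t]$. Its first
point in $[0,\infty)$ is distributed as $R$, and the law of the process
is invariant under translation and reflection.

Take any fixed set of servers and list their points in $[0,\infty)$ in
increasing order, breaking ties by server index. Let $G_k$ be the gap
that follows the $k^{\rm th}$ listed point on its own server. If the
first points are revealed, and then $G_1,G_2,\ldots$ in turn, the
position and server of the $k^{\rm th}$ point are known before $G_k$ is.
Thus $G_k$ is distributed as $B$ and is independent of everything
revealed before it. We call the $G_k$ the merged gaps of the set.

\begin{lemma}
\label{lem:busy}
For $x\ge0$,
\begin{align*}
P(D>x)\le
P\left(\sum_{i=1}^VN_i(x+A_j)\le j\text{ for some }j\ge0\right).
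\end{align*}
\end{lemma}
\begin{IEEEproof}
Let jobs arrive at times $0=a_0\le a_1\le\cdots$, and let
$p_1\le p_2\le\cdots$ be the listed points of all $V$ servers. With
$k_{-1}=0$, assign to job $n$ the point
\begin{align*}
k_n=\min\{k>k_{n-1}:p_k\ge a_n\},
\end{align*}
the start time $s'_n=p_{k_n}$ and the size $G_{k_n}$. Whether $k_n=k$ is
decided before $G_k$ is revealed. The sizes are therefore i.i.d.,
distributed as $B$, and independent of the arrivals.

Feed the same jobs to the original queue, and let $s_n$ be their start
times there. Then $s_n$ is the first time at or after $a_n$ at which
fewer than $V$ earlier jobs are unfinished. In the primed schedule, at
time $s'_n\ge a_n$ the server that owns point $k_n$ has no unfinished
earlier job, and every other server has at most one. By induction,
$s_n\le s'_n$ for all $n$.

Suppose that $s'_n>a_n+x$. Let $l\le n$ be the last job whose point is
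the first listed point at or after its own arrival; job $0$ has this
property. Jobs $l,\ldots,n$ take consecutive points, so $[a_l,a_n+x]$
contains at most $n-l$ points. Conditioning on the arrivals and
reflecting the renewal processes about $a_n+x$ gives the stated bound for
$P(D_n>x)$. Now let $n\to\infty$.
\end{IEEEproof}

Each server can now be summarized by one number, which takes the place of
a single user's guesswork in \cite{CDCM15}.

\begin{definition}
With $\eta=1/(4U+4)$, the recovery time of server $i$ is
\begin{align*}
L_i=\sup\{t\ge0:N_i(t)\le(1-\eta)t\}.
\end{align*}
\end{definition}

The $L_i$ are i.i.d. On a polynomial scale, they are no heavier than
residual service times.

\begin{lemma}
\label{lem:recovery}
Assume that $E(B^{1+\delta})<\infty$ for some $\delta>0$. For each $K>0$
there are $\epsilon\in(0,1/2)$ and $C$ such that for all $y\ge1$
\begin{align*}
P(L_1\ge y)\le C\left(r(\epsilon y)+y^{-K}\right).
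\end{align*}
\end{lemma}
\begin{IEEEproof}
We may take $\delta\le1$. Choose an integer $q\ge K/\delta$ and set
$\epsilon=\eta/(8q)$. Let $R$ be the first point of the server and
$G_1,G_2,\ldots$ its gaps. Let $\tilde M$ be the running maximum of the
walk with steps $G_k-1$.

If $N_1(t)=k\le(1-\eta)t$, then $R+G_1+\cdots+G_k>t$, and so
$R+\tilde M(t)>\eta t$. Hence $L_1>y$ implies that either $R>\eta y/2$, or
$\tilde M(z)>\eta z/4$ for some $z\in\{2y,4y,8y,\ldots\}$.

The von Bahr--Esseen inequality \cite{BE65} bounds the absolute moment of
order $1+\delta$ of the walk after $n$ steps by $2nE|B-1|^{1+\delta}$.
With Doob's inequality, it gives
$P(\tilde M(z)>\epsilon z)\le Cz^{-\delta}$. By \eqref{eq:climbs},
\begin{align*}
P(\tilde M(z)>\eta z/4)&\le z\bF(\epsilon z)+Cz^{-K}\\
&\le\frac2\epsilon\int_{\epsilon z/2}^{\epsilon z}\bF(u)\,du+Cz^{-K}.
\end{align*}
Summing over $z$ and adding $r(\eta y/2)\le r(\epsilon y)$ proves the
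bound for $P(L_1>y)$. It extends to $P(L_1\ge y)$ because $r$ is
continuous, after enlarging $C$ to cover $y=1$.
\end{IEEEproof}

\section{Asymptotic behavior of the delay}
\label{sec:main}

The bounds of the two previous sections match.

\begin{theorem}
\label{thm:main}
Let $U\in\{1,\ldots,V-1\}$ and $|\rho-U|\le1/2$. There are constants
$c,C$ such that for all $x\ge1$
\begin{align}
P(D>x)\ge cP(\Delta>Cx).
\label{eq:LB}
\end{align}
If $E(B^{1+\delta})<\infty$ for some $\delta>0$, then for each $K>0$ there
are constants $c,C$ such that for all $x\ge1$
\begin{align}
P(D>x)\le CP(\Delta>cx)+Cx^{-K}.
\label{eq:UB}
\end{align}
None of these constants depends on $\rho$. With no assumption beyond
finite means, for every $\gamma>0$
\begin{align}
E(D^\gamma)<\infty\iff E(\Delta^\gamma)<\infty.
\label{eq:moments}
\end{align}
\end{theorem}
\begin{IEEEproof}
It suffices to prove \eqref{eq:LB} and \eqref{eq:UB} for large $x$, as a
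bounded range is absorbed by the constants. Lemma \ref{lem:umin} with
$n=\lceil4U^2x\rceil$, followed by Lemma \ref{lem:lower}, gives
\eqref{eq:LB}.

For \eqref{eq:UB} we bound the event in Lemma \ref{lem:busy}. Suppose that
$\sum_iN_i(t)\le j$, where $t=x+A_j$.

If $j>(U+3/4)t$, then $j>x$ and
\begin{align*}
T_1+\cdots+T_j\le\rho t\le\frac{U+1/2}{U+3/4}\,j.
\end{align*}
As $T$ is non-negative with unit mean, Chernoff's bound shows that this
happens for some $j>x$ with probability at most $Ce^{-cx}$.

Assume instead that $j\le(U+3/4)t$. If $U+1$ servers had $L_i<t$, they
alone would have more than $(U+1)(1-\eta)t=(U+3/4)t$ points in $[0,t]$.
That is impossible, so the $(U+1)^{\rm th}$ smallest recovery time is at
least $t$. In other words, there is a set $\cI$ of $m$ servers for which
$\tau_\cI=\min_{i\in\cI}L_i\ge t$. In particular, $\tau_\cI\ge x$ and
$j\le V\tau_\cI$.

Consider the other $U$ servers. Let $R'_i$ be their first points and
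$G_k$ their merged gaps. On each of them, $[0,t]$ is covered by $[0,R'_i]$
together with the gaps that follow its points in $[0,t]$. There are at
most $j$ such points in all, so
\begin{align*}
U(x+A_j)\le\sum_{i\notin\cI}R'_i+G_1+\cdots+G_j.
\end{align*}
Thus either some $R'_i$ exceeds $x/3$, or
$G_1+\cdots+G_j-UA_j>x/2$.

For each fixed $\cI$, the sequence $G_1+\cdots+G_j-UA_j$ is a copy of the
walk $S$. Both it and the $R'_i$ are independent of $\tau_\cI$. Let $\tau'$
be the minimum of $m$ recovery times, independent of $S$. A union bound
over $\cI$ gives
\begin{align}
P(D>x)\le{}&Ce^{-cx}+Cr(x/3)P(\tau'\ge x)\nonumber\\
&+CP\left(\tau'\ge x,\ M(V\tau')>x/2\right).
\label{eq:groups}
\end{align}

By Lemma \ref{lem:recovery}, for $y\ge1$
\begin{align}
P(\tau'\ge y)\le CP(\tau\ge\epsilon y)+Cy^{-K},
\label{eq:tauprime}
\end{align}
where we may take $\epsilon\le1/3$. The second term of \eqref{eq:groups}
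is therefore at most $Cr(\epsilon x)^{m+1}+Cx^{-K}$. By Lemma
\ref{lem:extra}, $r(\epsilon x)^{m+1}\le CP(\Delta>\epsilon x/2)$ for large
$x$.

For the third term, let $J$ be the first $j$ with $S_j>x/2$. The event in
question is $\{\tau'\ge\max(x,J/V)\}$. Conditioning on $J$ and using
\eqref{eq:tauprime}, its probability is at most
\begin{align*}
CP\left(\tau\ge\epsilon x,\ M(V\tau/\epsilon)>x/2\right)+Cx^{-K}.
\end{align*}
Apply \eqref{eq:blocks} conditionally on $\tau$, with $b=V/\epsilon$ and
$q=\lceil2b\rceil$. For large $x$, the probability just displayed is at
most $qP(\Delta>x/(2q))$. This proves \eqref{eq:UB}.

Finally, \eqref{eq:LB} shows that $E(D^\gamma)<\infty$ implies
$E(\Delta^\gamma)<\infty$. Conversely, if $E(\Delta^\gamma)<\infty$, then
Lemma \ref{lem:extra} gives $r(x)=O(x^{-\gamma/(m+1)})$. Hence
$E(B^{1+\delta})<\infty$ for $\delta<\gamma/(m+1)$, and \eqref{eq:UB} with
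$K>\gamma$ gives $E(D^\gamma)<\infty$.
\end{IEEEproof}

The form of $\Delta$ reflects a division of the servers into two groups.
The $m$ spare servers are all held for a period of order $\tau$. During
that period the other $U$ act as one pooled server, whose backlog is
$M(\tau)$. The cap at $\tau$ appears because a large backlog ceases to
cause delay once a held server returns. By Lemma \ref{lem:umin}, the
theorem also applies to each of the $U$ smallest workloads.

At integer load the steps of the walk are $B_j-T_j$, with mean zero. For
the first moment, the cap can then be dropped.

\begin{corollary}
\label{cor:mean}
If $\rho=U$, then $E(D)<\infty$ if and only if
\begin{align*}
\sum_{n=1}^\infty r(n)^m\,\frac{E|S_n|}{n}<\infty.
\end{align*}
\end{corollary}
\begin{IEEEproof}
Kac's formula \cite{Spitzer56} states that
$E(M(n))=\sum_{j=1}^nE(S_j^+)/j$. As $E(S_j^+)=E|S_j|/2$, the series equals
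$2E(M(\tau))$. Since $\Delta\le M(\tau)$, it remains to show that
$E(\Delta)<\infty$ implies $E(M(\tau))<\infty$.

By the law of large numbers, there is a $t_0\ge1$ such that
$p=P(M(t)>t)\le1/2$ for $t\ge t_0$. Fix such a $t$, and let $M'$ be the
running maximum of the walk with steps $\min(B_j,t)-T_j$. Then $M'\le M$
and $E(M(t))\le E(M'(t))+t\,r(t)$. No step of the new walk exceeds $t$, so
\eqref{eq:climbs} gives $P(M'(t)>2qt)\le p^q$ for every $q\ge1$. Thus
\begin{align*}
E(M'(t))&\le E(\min(M(t),2t))+4tp\\
&\le6E(\min(M(t),t)).
\end{align*}
It follows that
\begin{align*}
E(M(\tau))\le E(M(t_0))+6E(\Delta)+E(\tau r(\tau)).
\end{align*}
The last term is $E(\tau;R>\tau)\le E(\min(\tau,R))$, which is finite by
Lemma \ref{lem:extra}.
\end{IEEEproof}

\section{Finite Variance Examples}
\label{sec:var}

When the walk has finite variance, the criterion can be expressed through
the service distribution alone.

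\begin{corollary}
\label{cor:var}
Let $\rho=U$, and let $B$ and $T$ have finite variances that are not both
zero. If $m\ge2$, then $E(D^\gamma)<\infty$ if and only if
\begin{align*}
I=\int_0^\infty x^{\gamma-1}r(x)^{m+1}\,dx<\infty,
\end{align*}
which is condition \eqref{eq:FK}. If $m=1$, then $E(D^\gamma)<\infty$ if
and only if $E(B^{1+\gamma/2})<\infty$.
\end{corollary}
\begin{IEEEproof}
We show first that $E(\Delta^\gamma)<\infty$ if and only if both $I$ and
$E(\tau^{\gamma/2})$ are finite. The first condition is necessary by Lemma
\ref{lem:extra}. The second is necessary because the central limit theorem
gives $P(M(t)>\sqrt t)\ge c$ for large $t$.

For sufficiency, Doob's inequality gives
$E(\Delta^2)\le CE(\tau)\le CE(R)<\infty$, so we may assume that
$\gamma>2$. Take an integer $q>\gamma/2$. By \eqref{eq:climbs} and
Kolmogorov's inequality,
\begin{align*}
P(M(t)>x)\le t\bF(x/(2q))+\min(1,Ct/x^2)^q.
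\end{align*}
Integrating against $\gamma x^{\gamma-1}$ over $x<t$ and setting $t=\tau$,
\begin{align*}
E(\Delta^\gamma)\le{}&CE(\tau^{\gamma/2})\\
&+\gamma\int_0^\infty x^{\gamma-1}\bF(x/(2q))E(\tau;\tau>x)\,dx.
\end{align*}
We have $x\bF(x/(2q))\le4q\,r(x/(4q))$ and
$E(\tau;\tau>x)\le\sum_{j\ge0}2^{j+1}x\,r(2^jx)^m$. By H\"older's
inequality, the integral is at most
\begin{align*}
&C\sum_{j\ge0}2^j\int_0^\infty x^{\gamma-1}r(x/(4q))\,r(2^jx)^m\,dx\\
&\qquad\le CI\sum_{j\ge0}2^{j(1-\gamma m/(m+1))}.
\end{align*}
This is finite, as $\gamma m/(m+1)>1$.

It remains to compare the two conditions. If $m\ge2$ and $I<\infty$, then
$r(x)^m=O(x^{-\gamma m/(m+1)})$. As $m/(m+1)>1/2$, this gives
$E(\tau^{\gamma/2})<\infty$. If $m=1$, then $\tau$ is distributed as $R$,
and $E(\tau^{\gamma/2})<\infty$ is equivalent to
$E(B^{1+\gamma/2})<\infty$. In that case $x^{\gamma/2}r(x)$ is bounded, so
$I\le C\int_0^\infty x^{\gamma/2-1}r(x)\,dx<\infty$.
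\end{IEEEproof}

With two or more spare servers and finite variances, raising the load to
the integer loses no moments. With one spare server it can. For example,
let $m=1$, $\gamma>2$ and $r(x)\sim x^{-\gamma/2}/\log x$. Then
$E(D^\gamma)$ is finite for every $\rho\in(U-1,U)$, and is infinite at
$\rho=U$.

\section{Regularly Varying Examples}
\label{sec:rv}

Let $\rho=U$ and let $\bF$ be regularly varying with index $-\alpha$,
where $\alpha>1$. Assume that, for an increasing sequence $a_n$, the ratio
$S_n/a_n$ converges in distribution to a non-degenerate stable law of
index $\kappa\in(1,2]$. If $T$ has finite variance, this holds with
$\kappa=\min(\alpha,2)$. If $T$ has a regularly varying tail of index
$-\beta$, with $1<\beta\ne\alpha$, it holds with
$\kappa=\min(\alpha,\beta,2)$.

Define $\ell(x)=\min\{n:a_n\ge x\}$, the time that the walk needs to
fluctuate by $x$. We use the following standard facts
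\cite{BGT87,AG79}. The functions $a_n$, $\ell$ and $r$ are regularly
varying with indices $1/\kappa$, $\kappa$ and $1-\alpha$. In addition,
$a_{\ell(x)}\sim x$, $r(x)\asymp x\bF(x)$ and $E|S_n|=O(a_n)$, and the
limit law is supported on the whole line.

\begin{corollary}
\label{cor:rv}
Under these assumptions,
\begin{align}
P(D>x)\asymp r(\ell(x))^m+\bF(x)\int_x^{\ell(x)}r(t)^m\,dt.
\label{eq:rv}
\end{align}
If $m(\alpha-1)\ne1$, this has the same order as
$r(\ell(x))^m+r(x)^{m+1}$. In all cases, $-\log P(D>x)/\log x$ converges to
the exponent \eqref{eq:index}.
\end{corollary}
\begin{IEEEproof}
Write $\psi(x)$ for the right hand side of \eqref{eq:rv}, $\ell=\ell(x)$
and $\theta=m(\alpha-1)$, and let $x$ be large. Regular variation and
$\ell/x\to\infty$ give $\psi(bx)\asymp\psi(x)$ for each fixed $b>0$.
Moreover, $x^{-K}=o(\psi(x))$ for large $K$. By Theorem \ref{thm:main}, it
suffices to prove that $P(\Delta>x)\asymp\psi(x)$.

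For the lower bound, $P(S_\ell>x)$ has a positive limit, so
$P(\Delta>x)\ge c\,r(\ell)^m$. Next, by Doob's inequality there is a
$b\ge1$ such that $P(\max_{j\le\ell}|S_j|>bx)\le1/2$. The events
\begin{align*}
\left\{\max_{i<j}|S_i|\le bx,\ B_j-T_j>2bx\right\},\quad 1\le j\le\ell,
\end{align*}
are disjoint. The $j^{\rm th}$ implies that $S_j>x$, and has probability
at least $\bF(2bx+2)/4\ge c\bF(x)$. Hence, for $t\ge1$,
\begin{align}
P(M(t)>x)\ge c\bF(x)\min(t,\ell).
\label{eq:onejump}
\end{align}
Setting $t=\tau$ and integrating over $\tau>x$ gives the second term of
$\psi$. Note that \eqref{eq:onejump} also shows that $\ell\bF(x)=O(1)$.

For the upper bound, fix an integer $q>3\theta$. For $x\le t\le\ell$,
Doob's inequality and Potter's bounds give
\begin{align*}
P(M(t)>x/(2q))\le Ca_{\lfloor t\rfloor}/a_\ell\le C(t/\ell)^{1/3}.
\end{align*}
By \eqref{eq:climbs}, $P(M(t)>x)\le Ct\bF(x)+C(t/\ell)^{q/3}$. Therefore
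\begin{align*}
P(\Delta>x)\le{}&r(\ell)^m+C\bF(x)E(\tau;x<\tau\le\ell)\\
&+C\ell^{-q/3}E(\tau^{q/3};\tau\le\ell).
\end{align*}
Karamata's theorem shows that the last term is $O(r(\ell)^m)$. The
expectation in the middle term is at most
$x\,r(x)^m+\int_x^\ell r(t)^mdt$, and
$x\,r(x)^m\le C\int_x^{2x}r(t)^mdt$. This proves \eqref{eq:rv}.

The second term of $\psi$ is always at least
$cx\bF(x)r(x)^m\asymp r(x)^{m+1}$. If $\theta>1$, it has that order by
Karamata's theorem. If $\theta<1$, it is
$O(\ell\bF(x)r(\ell)^m)=O(r(\ell)^m)$. If $\theta=1$, it is
$x^{-\alpha+o(1)}$, and then $\alpha=(m+1)(\alpha-1)$. As $r(\ell)^m$ has
index $-\kappa\theta$, the remaining claims follow.
\end{IEEEproof}

For Pareto service times and Poisson arrivals, $\ell(x)$ has order
$x^\alpha$, $x^2/\log x$ or $x^2$ according as $\alpha<2$, $\alpha=2$ or
$\alpha>2$. This gives the formulas of Section \ref{sec:example}.

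Condition \eqref{eq:FK} does not involve the arrivals, but the exponent
\eqref{eq:index} does. Take $m=1$ and $\alpha=3$. With Poisson arrivals
the exponent is $4$. With Pareto inter-arrival times of index $\beta=3/2$
and the same rate it falls to $3$, and the third moment of the delay
becomes infinite. Long gaps between arrivals are compensated by long
stretches of above-average traffic, which critically loaded servers
cannot absorb.

\section{Discussion}
\label{sec:disc}

Together with \eqref{eq:FK}, Theorem \ref{thm:main} determines the finite
moments of the delay at every stable load. In multi-user guesswork
\cite{CDCM15}, the upper tail is governed by the $V-U+1$ users who must
all be slow. The same count governs the queue between integer loads. At
an integer, one of those $V-U+1$ factors is replaced by the fluctuation of
a critical random walk, run for as long as the other $V-U$ servers stay
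held.

An exactly integer load may appear to be a special case. The constants in
\eqref{eq:LB} and \eqref{eq:UB} are uniform in $\rho$, however, so the same
variable $\Delta$ describes the passage from one side of an integer to the
other, with the load entering only through the steps of the walk.

Two limitations remain. Our bounds lose constant factors, partly because
Lemma \ref{lem:busy} lets idle servers take on fictitious long jobs, and
so we do not obtain an exact asymptotic constant in \eqref{eq:rv}. In
addition, the term $x^{-K}$ makes \eqref{eq:UB} uninformative about the
precise decay of lognormal or Weibull tails. Future work might address
both, as well as servers with distinct service distributions, where the
identity of the held servers would matter as well as their number.

\end{document}
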